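\documentclass[aip,cha,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Lloc}{L_{\mathrm{loc}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Exact Universal Localization Length in Multichannel Unitary Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider one-dimensional unitary maps with $M$ channels per site, arbitrary hopping angles, and uniformly random channel mixing, in the orthogonal, unitary, and symplectic symmetry classes. We prove that all eigenstates decay with the same localization length, and we calculate it exactly: $1/\Lloc=(2M)^{-1}\sum_{m\ge1}\langle|\tr r^m|^2\rangle/m$, where $r$ is the reflection matrix of one gate. All averages are evaluated. For equal angles $\theta$ the sum is a generating function of the spectral form factor of Dyson's circular ensemble, which in the unitary class gives $1/\Lloc=\frac12\sum_{m\ge1}\cos^{2m}\theta/\max(m,M)$. The known law $1/\Lloc=|\ln\sin\theta|$ is the case $M=1$, and the weak-scattering result for disordered wires is the term $m=1$. The other Lyapunov exponents are obtained exactly as well.
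\end{abstract}

\maketitle

\begin{quotation}
A disordered quantum map can be designed so that all its eigenstates are localized on a common length scale. When each lattice site carries one amplitude, this length is an elementary function of the hopping. Wires and particles with internal states carry several amplitudes per site, and their localization length is set by the slowest of several decay rates. That rate is much harder to calculate and is usually known only for weak scattering. Here we find it for any number of channels and any hopping, with and without time-reversal symmetry. The answer ties localization in the infinite chain to a familiar quantity of quantum chaos, the spectral form factor of a single random scatterer.
\end{quotation}

\section{Introduction}

Disorder localizes waves in one dimension~\cite{anderson}, on a length $\Lloc$ that in general depends on the energy. Unitary maps can avoid this dependence, because uniformly random phases make all points of the quasienergy circle equivalent. Vakulchyk and Flach~\cite{vf} studied a nearest-neighbor map of this kind with hopping angle $\theta$ and derived the universal value $1/\Lloc=|\ln|\sin\theta||$. The same value appears in the random-phase scaling theory of a single channel~\cite{ataf} and in the theory of random unitary band matrices~\cite{bhj,joye}.

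With $M$ channels there are $M$ Lyapunov exponents, and $1/\Lloc$ is the smallest. The single-channel methods extend to their sum but do not separate them. For isotropic channel mixing, the theory of Dorokhov, Mello, Pereyra, and Kumar (DMPK)~\cite{dorokhov,mpk,beenakker} gives $\Lloc=(\beta M+2-\beta)\ell$, with Dyson index $\beta=1,2,4$ and mean free path $\ell$. This result and its rigorous counterparts~\cite{rs,lss} hold to leading order in the scattering strength. Multichannel unitary maps with finite scattering have been studied under the name of scattering zippers~\cite{ms}. For these, positivity and simplicity of the exponents are known~\cite{bm}, as is dynamical localization at small reflection~\cite{bk}. Exact multichannel results have recently appeared for a different model, the Schr\"odinger equation with a Gaussian white-noise matrix potential. Its density of states was found in all three classes~\cite{fld,fyodorov}, and Grabsch~\cite{grabsch} obtained its individual Lyapunov exponents for $\beta=2$, leaving $\beta=1,4$ open. To our knowledge, no formula has been available for the localization length of an $M$-channel chain of isotropic scatterers of finite strength.

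In this work we derive such a formula for every $M$, every set of hopping angles, and all three classes. We also determine the whole Lyapunov spectrum and prove that every eigenstate decays at exactly the smallest rate. The new step is an analytic continuation in the reflection amplitudes. It turns the usual average over subspaces into the logarithm of a characteristic polynomial, whose average can be calculated.

\section{Model}

Each site $n\in\mathbb Z$ carries a vector $\Psi_n$ with $M$ channels, and lengths are measured in sites. A channel has one complex component for $\beta=1,2$ and two (a Kramers pair) for $\beta=4$. Dimensions are counted in channels, and diagonal matrices have one entry per channel. Accordingly, for $\beta=4$ the symbol $\tr$ means half the ordinary trace, and $|\det|$ means the square root of the ordinary modulus (likewise $\det$ of a positive matrix).

For $\beta=1,4$ let $\cT$ be the antiunitary time reversal acting within each channel, with $\cT^2=1$ and $\cT^2=-1$, respectively. The dual of a matrix is $\tilde X=\cT X^\dagger\cT^{-1}$, which for $\beta=1$ is the transpose. Let $G_\beta$ be the group of unitary matrices commuting with $\cT$, and let $G_2=U(M)$. All conditions involving time reversal are to be dropped for $\beta=2$.

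The random phases of Ref.~\onlinecite{vf} are replaced by random pairs $(u,v)$ of unitary matrices. The matrix $u$ is Haar distributed. For $\beta=2$, $v$ is an independent Haar matrix, and for $\beta=1,4$ we set $v=\tilde u$. The law of a pair is invariant under
\begin{equation}\label{sym}
(u,v)\to(Ou,vO^{-1}),\qquad (u,v)\to(Du,vD),\qquad (u,v)\to(uD,Dv),
\end{equation}
for $O\in G_\beta$ and diagonal unitary $D$. Both $uv$ and $vu$ belong to Dyson's circular ensemble~\cite{forrester}. That is, they are distributed as $O\diag(e^{i\phi_j})O^{-1}$, with $O$ Haar in $G_\beta$ and independent of the phases, whose density is proportional to $\prod_{j<l}|e^{i\phi_j}-e^{i\phi_l}|^\beta$. Every self-dual unitary matrix is diagonalized by an element of $G_\beta$, and can therefore be written as $\tilde\zeta\zeta$ with unitary $\zeta$.

The evolution is $\Psi(t+1)=\hat S\Psi(t)$ with
\begin{equation}
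\hat S=\hat S_e\hat S_o,\qquad \hat S_e=\bigoplus_{n\ \mathrm{even}}S_n,\qquad \hat S_o=\bigoplus_{n\ \mathrm{odd}}S_n .
\end{equation}
The gate $S_n$ acts on the sites $(n-1,n)$ as
\begin{equation}\label{gate}
S_n=\begin{pmatrix}v_n&0\\0&v_n'\end{pmatrix}
\begin{pmatrix}c&s\\s&-c\end{pmatrix}
\begin{pmatrix}u_n&0\\0&u_n'\end{pmatrix},
\qquad c=\diag(\cos\theta_j),\quad s=\diag(\sin\theta_j).
\end{equation}
All pairs $(u_n,v_n)$ and $(u_n',v_n')$ are independent and static. The hopping angles $\theta_1,\dots,\theta_M\in(0,\pi/2]$ are arbitrary, except that they are not all equal to $\pi/2$. We write
\begin{equation}
r=vcu,\qquad R=c^2
\end{equation}
for the reflection matrix of a gate and its reflection probabilities. Angular brackets denote disorder averages.

For $M=1$ and $\beta=2$ this is the map of Ref.~\onlinecite{vf} at maximal disorder, up to a diagonal change of basis. Indeed, the phases between the two layers factor into a part constant on each even bond and a part constant on each odd bond. Each part commutes with the corresponding layer, so one uniform phase per site and period remains.

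\section{Anderson localization}

Let $\hat S\Psi=e^{i\omega}\Psi$ and $\chi=e^{-i\omega/2}\hat S_o\Psi$. Define right- and left-moving amplitudes by $(a_n,b_n)=(\Psi_n,\chi_n)$ for even $n$ and $(a_n,b_n)=(\chi_n,\Psi_n)$ for odd $n$. The eigenvalue equation becomes $(b_{n-1},a_n)=e^{-i\omega/2}S_n(a_{n-1},b_n)$. We absorb the prefactor by multiplying all four random matrices in \eqref{gate} by $e^{-i\omega/4}$. This preserves their law, so the Lyapunov exponents do not depend on $\omega$. Solving for the amplitudes at site $n$ gives $(a_n,b_n)=T_n(a_{n-1},b_{n-1})$ with
\begin{equation}\label{transfer}
T_n=\begin{pmatrix}v_n'&0\\0&u_n'^\dagger\end{pmatrix}
\begin{pmatrix}s^{-1}&-s^{-1}c\\-s^{-1}c&s^{-1}\end{pmatrix}
\begin{pmatrix}u_n&0\\0&v_n^\dagger\end{pmatrix}.
\end{equation}
The outer factors are Haar elements of the compact connected group $\cK=\{\diag(u,v^\dagger)\}$. The transfer matrices conserve the current $\|a\|^2-\|b\|^2$ and commute with $\cC:(a,b)\mapsto(\cT b,\cT a)$. Their product therefore has the standard polar decomposition~\cite{beenakker,mp}
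\begin{equation}\label{polar}
T_n\cdots T_1=W'\begin{pmatrix}\cosh x&\sinh x\\ \sinh x&\cosh x\end{pmatrix}W,
\qquad W,W'\in\cK,
\end{equation}
with diagonal $x$ and $x_1\ge\dots\ge x_M\ge0$. The Lyapunov exponents are $\pm\gamma_j$, where $\gamma_j=\lim x_j/n$ almost surely. We will calculate the sum of the $k$ smallest $\gamma_j$,
\begin{equation}
\Gamma_k=\gamma_{p+1}+\dots+\gamma_M,\qquad p=M-k.
\end{equation}
Block indices $1$ and $2$ will refer to the first $p$ and the last $k$ channels.

We begin by reducing the problem to one gate, following Newman's argument for invariant ensembles~\cite{newman} (see also Refs.~\onlinecite{rs,lss}). Let $\cE$ be the space of vectors $(e,e)$ with $e$ in the first $p$ channels. The orbit $\cK\cE$ consists of all $p$-dimensional $\cC$-invariant subspaces on which the current vanishes. To see this, parametrize such a subspace by an isometry $f=(f_1,f_2)/\sqrt2$ with $\cC f=f\cT$. Zero current makes $f_1$ and $f_2$ isometries, and $f_2=\cT f_1\cT^{-1}$, so they can be completed to $u$ and $v^\dagger$. It follows that each $T_n$ maps the orbit to itself. The right factor of $T_n$ makes the incoming subspace uniformly distributed on the orbit, independently of the past. Hence the logarithm of the volume expansion of $\cE$ is a sum of independent, identically distributed, bounded terms.

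By \eqref{polar}, this volume expansion lies between $e^{x_1+\dots+x_p}|\det(f^\dagger Wf)|$ and $e^{x_1+\dots+x_p}$, where now $f$ is an isometry onto $\cE$. The law of the product is right invariant, so $W$ may be taken Haar distributed. The determinant then has an $n$-independent law. It is almost surely nonzero, because it comes from a real-analytic function on $\cK$ that equals $1$ at the identity. Thus the volume grows at the rate $\gamma_1+\dots+\gamma_p$. The two components of $T_n(e,e)$ have the same norm $\|s^{-1}v^\dagger(1-r)e\|$, and the law of large numbers gives
\begin{equation}\label{newman}
\gamma_1+\dots+\gamma_p=\tfrac12\av{\ln\det G_{11}},\qquad
G=(1-r^\dagger)(1-rr^\dagger)^{-1}(1-r).
\end{equation}

To pass to the smallest exponents, we close the first $p$ channels with mirrors. For a matrix $Z$ with $\|Z\|\le1$ and $1-Z_{11}$ invertible, the reflection matrix of the remaining channels is
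\begin{equation}
B(Z)=Z_{22}+Z_{21}(1-Z_{11})^{-1}Z_{12}.
\end{equation}
It satisfies
\begin{equation}\label{closing}
Z(e_1,e_2)=(e_1,B(Z)e_2)\qquad\text{for}\quad e_1=(1-Z_{11})^{-1}Z_{12}e_2 .
\end{equation}
Taking norms shows that $\|B(Z)\|\le\|Z\|$, and that $B(Z)$ is unitary if $Z$ is. It is self-dual if $Z$ is.

Jacobi's identity $\det G_{11}=\det G\,\det(G^{-1})_{22}$, together with \eqref{newman} for $p$ and for $M$, gives $2\Gamma_k=-\av{\ln\det(G^{-1})_{22}}$. Now $G^{-1}=(1-r)^{-1}+(1-r^\dagger)^{-1}-1$, and $[(1-r)^{-1}]_{22}=(1-B)^{-1}$ with $B=B(r)$. Therefore
\begin{equation}
(G^{-1})_{22}=(1-B)^{-1}(1-BB^\dagger)(1-B^\dagger)^{-1}.
\end{equation}
The third symmetry in \eqref{sym}, with $D=\diag(1,e^{i\delta})$ in block form, multiplies $B$ by $e^{2i\delta}$. So $\av{\tr B^m}=0$ for $m\ge1$, and $\av{\ln|\det(1-B)|}=0$. We are left with
\begin{equation}\label{GB}
2\Gamma_k=-\av{\ln\det\left[1-B(r)B(r)^\dagger\right]}.
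\end{equation}

The singular values of $B(r)$ are difficult to handle directly. We avoid them by letting the two factors in \eqref{GB} vary independently. For complex diagonal matrices $y,w$ of norm less than one, put
\begin{equation}
\Phi(y,w)=-\av{\tr\ln\left[1-B(vyu)B(vwu)^\dagger\right]},
\end{equation}
with the logarithm defined by its power series. This function is holomorphic in the $2M$ variables $y_j,\bar w_j$ on the unit polydisc. The second symmetry in \eqref{sym} gives $\Phi(D^2y,D^2w)=\Phi(y,w)$ for every diagonal unitary $D$. Consequently, its Taylor series contains only products of the variables $y_j\bar w_j$, and
\begin{equation}\label{shift}
2\Gamma_k=\Phi(c,c)=\Phi(R/\eta,\eta)\qquad\text{for}\quad\|R\|<\eta<1 .
\end{equation}

Let $\eta\to1$ and write $U=vu$. Almost surely $1$ is not an eigenvalue of $U$, and hence not of $U_{11}$. So $B(\eta U)^\dagger$ tends to the unitary matrix $Q=B(U)^\dagger$. The norm of the other factor stays bounded away from one, and dominated convergence yields $2\Gamma_k=-\av{\ln|\det[1-B(Z)Q]|}$ with $Z=vRu$. By the Schur complement formula,
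\begin{equation}
|\det[1-Z\diag(1,Q)]|=|\det(1-Z_{11})|\,|\det[1-B(Z)Q]| .
\end{equation}
The logarithm of the first factor on the right has mean zero, because the law of $Z$ is invariant under an overall phase. A cyclic permutation on the left then gives
\begin{equation}\label{GV}
2\Gamma_k=-\av{\ln|\det(1-RV)|},\qquad V=u\diag(1,Q)\,v .
\end{equation}

The matrix $V$ is unitary and self-dual, and it does not depend on the hopping. Under the first symmetry in \eqref{sym}, $Q$ is unchanged and $V\to OVO^{-1}$. Thus $V$ is diagonalized by a Haar element of $G_\beta$ independent of its eigenvalues, and only the eigenvalues remain to be found.

They are those of $N=vVv^{-1}=U\diag(1,Q)$. By \eqref{closing}, $N$ fixes all vectors $(e_1,B(U)e_2)$, so $k$ eigenvalues equal $1$. Let $\Lambda$ be the diagonal matrix of the other $p$ eigenvalues, and $F$ the matrix of their orthonormal eigenvectors, with upper square block $F_1$. Then $1-N=F(1-\Lambda)F^\dagger$, whose upper block reads $1-U_{11}=F_1(1-\Lambda)F_1^\dagger$. All factors here must be invertible, and
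\begin{equation}\label{Lambda}
-(1-U_{11})(1-U_{11}^\dagger)^{-1}=F_1\Lambda F_1^{-1}.
\end{equation}

The law of the left side follows from a change of variables of the kind introduced by Hua~\cite{hua}. Write $U=(H-i)(H+i)^{-1}$. The Hermitian self-dual matrix $H$ has the Cauchy density proportional to $|\det(H+i)|^{-\nu}$, with $\nu=\beta(M-1)+2$~\cite{hua,brouwer}. Since $1-U=2i(H+i)^{-1}$, we have $1-U_{11}=2i(X+iY)^{-1}$, where
\begin{equation}
X=H_{11}-H_{12}H_{22}(1+H_{22}^2)^{-1}H_{21},\qquad
Y=1+H_{12}(1+H_{22}^2)^{-1}H_{21}.
\end{equation}
Set $\xi=Y^{-1/2}XY^{-1/2}$. The matrix \eqref{Lambda} equals $(X+iY)^{-1}(X-iY)$, which is similar to $(\xi+i)^{-1}(\xi-i)$. Moreover,
\begin{equation}
|\det(H+i)|=|\det(H_{22}+i)|\;\det Y\;|\det(\xi+i)| .
\end{equation}
At fixed $H_{12}$ and $H_{22}$, the map $H_{11}\mapsto\xi$ is an affine bijection of the $p\times p$ Hermitian matrices of the given class. Therefore $\xi$ has density proportional to $|\det(\xi+i)|^{-\nu}$, and its eigenvalues have density proportional to $\prod_j(1+\xi_j^2)^{-\nu/2}\prod_{j<l}|\xi_j-\xi_l|^\beta$. The substitution $e^{i\phi_j}=(\xi_j-i)/(\xi_j+i)$ produces the factor $|1-e^{i\phi_j}|$ to the power $\nu-\beta(p-1)-2=\beta k$. The phases of $\Lambda$ thus form the circular Jacobi ensemble~\cite{forrester,bnr},
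\begin{equation}\label{jacobi}
\mathcal P_k(\phi_1,\dots,\phi_{M-k})\propto\prod_j|1-e^{i\phi_j}|^{\beta k}\prod_{j<l}|e^{i\phi_j}-e^{i\phi_l}|^\beta .
\end{equation}
This is Dyson's ensemble with $k$ levels pinned at $1$. We have obtained the complete Lyapunov spectrum, $\gamma_{M+1-k}=\Gamma_k-\Gamma_{k-1}$, where $\Gamma_0=0$ and
\begin{equation}\label{spectrum}
\Gamma_k=-\tfrac12\av{\ln\left|\det\left[1-R\,O\diag(e^{i\phi_1},\dots,e^{i\phi_{M-k}},1,\dots,1)\,O^{-1}\right]\right|}.
\end{equation}
The average is over \eqref{jacobi} and Haar $O\in G_\beta$. For $k=M$ it gives the sum rule $\sum_j\gamma_j=\sum_j|\ln\sin\theta_j|$.

For $k=1$, Eq.~\eqref{jacobi} describes the circular ensemble as seen from one of its own levels. So $V$ is distributed as $e^{-i\phi}uv$, where $\phi$ is chosen at random among the $M$ eigenphases of $uv$. Expanding the logarithm and averaging over this choice, we find
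\begin{equation}\label{mixed}
\gamma_M=\frac1{2M}\operatorname{Re}\sum_{m\ge1}\frac1m\av{\tr(Ruv)^m\;\overline{\tr(uv)^m}} .
\end{equation}
The argument that led to \eqref{shift} shows that the polynomial $\langle\tr(vyu)^m\,\overline{\tr(vwu)^m}\rangle$ depends only on the products $y_j\bar w_j$. Its values at $(R,1)$ and at $(c,c)$ therefore agree, and the average in \eqref{mixed} equals $\av{|\tr r^m|^2}$. In particular $\gamma_M>0$, since $\tr r$ does not vanish identically.

It remains to show that $\gamma_M$ governs the actual eigenstates. This needs an argument, because their quasienergies depend on the disorder, and because a state could decay with a larger exponent (see Ref.~\onlinecite{gs} for this question on strips). We use spectral averaging~\cite{sw,combescure}.

Fix $\omega$. By Oseledets' theorem~\cite{oseledets}, almost surely the solutions that decay to the right form an $M$-dimensional space, and all other solutions grow exponentially in that direction. Decaying solutions carry no current, so they are given by $b_0=\rho_+a_0$ with a unitary $\rho_+$. Their decay rate is exactly $\gamma_M$, unless $a_0$ lies in a proper subspace $\cF_+$. Since $\cC$ preserves decay rates, $\rho_+$ is self-dual and $\cF_+$ is invariant under $\cT\rho_+$. On the left we similarly have $a_0=\rho_-b_0$ and an exceptional subspace $\cF_-$ for $b_0$. We call $\omega$ regular at site $0$ if these statements hold, no eigenvector of $\rho_-\rho_+$ lies in $\cF_+$, and no eigenvector of $\rho_+\rho_-$ lies in $\cF_-$.

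Each fixed $\omega$ is almost surely regular. Indeed, $\rho_-$ depends only on the gates with $n\le0$. It has the form $v_0'\rho\,u_0'$, with a self-dual unitary $\rho$ independent of that pair. It is therefore a circular-ensemble matrix independent of $(\rho_+,\cF_+)$, which we hold fixed. For $\beta=2$, the product $\rho_-\rho_+$ is Haar distributed, and its eigenvectors almost surely avoid $\cF_+$. For $\beta=1,4$, write $\rho_+=\tilde\zeta\zeta$. Then $\zeta\rho_-\rho_+\zeta^{-1}=\zeta\rho_-\tilde\zeta$ belongs to the circular ensemble, and $\zeta\cF_+$ is a proper $\cT$-invariant subspace. The $M$ eigenspaces are uniformly distributed real or quaternionic lines, so they almost surely meet it only in zero. The same reasoning applies to $\cF_-$. By Fubini's theorem, the irregular $\omega$ almost surely form a set of Lebesgue measure zero.

Now multiply $u_1$ and $v_1$ by $e^{i\delta}$. This preserves the law of the disorder. It multiplies $\rho_+$ by $e^{2i\delta}$ and leaves $\rho_-$ and $\cF_\pm$ unchanged, so it also preserves the irregular set. The map becomes $J\hat Se^{2i\delta\Pi_0}J^{-1}$, where $\Pi_n$ projects on site $n$ and $J$ multiplies the sites $n\le0$ by $e^{i\delta}$. Let $\mu_n$ be the spectral measure of site $n$, summed over channels. For $t\ge1$, the moment $\tr[\Pi_0(\hat Se^{2i\delta\Pi_0})^t\Pi_0]$ is a polynomial in $e^{2i\delta}$ without constant term. Hence the average of $\mu_0$ over $\delta$ is uniform on the circle. It follows that the density of states is flat, and that almost surely $\mu_0$ gives no weight to the irregular set. The same holds for every $\mu_n$ and regularity at site $n$; for odd $n$ the factor $e^{2i\delta\Pi_n}$ stands to the left of $\hat S$.

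By the generalized eigenfunction expansion~\cite{berezanskii,bhj}, for $\mu_n$-almost every $\omega$ there is a nonzero polynomially bounded solution. At a regular $\omega$ it must decay on both sides, so it is an eigenstate. There are only countably many eigenvalues, and thus every $\mu_n$ is pure point. Conversely, each eigenvalue is an atom of some $\mu_n$ and is therefore regular at that site. Any corresponding eigenstate satisfies $a_n=\rho_-\rho_+a_n\neq0$ and $b_n=\rho_+\rho_-b_n\ne0$ there, so it avoids both exceptional subspaces. Finally, $\Psi$ and $\chi$ have equal norms on each cell $(2n,2n+1)$.

We conclude that, with probability one, $\hat S$ has a complete set of eigenstates and every eigenstate obeys
\begin{equation}
\lim_{n\to\pm\infty}\frac1{2|n|}\ln\|(\Psi_{2n},\Psi_{2n+1})\|=-\frac1{\Lloc},
\end{equation}
where
\begin{equation}\label{result}
\boxed{\;\frac1{\Lloc}=\frac1{2M}\sum_{m=1}^\infty\frac{\av{|\tr r^m|^2}}{m}\;}
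\end{equation}
Equation \eqref{result} is our main result. It holds for $\beta=1,2,4$, for every $M$, and for arbitrary hopping angles. For $M=1$ the sum equals $|\ln\sin\theta|$, as in Ref.~\onlinecite{vf}.

The averages can be evaluated with the monic Jack polynomials $P_\lambda$ of parameter $\alpha=2/\beta$. Here $\lambda$ is a partition of size $|\lambda|$ with at most $M$ rows, cells $(i,j)$, and conjugate $\lambda'$. Define
\begin{equation}
h_\lambda=\prod_{(i,j)\in\lambda}[\alpha(\lambda_i-j+1)+\lambda_j'-i],\quad
t_\lambda=\prod_{(i,j)\ne(1,1)}[\alpha(j-1)-i+1],\quad
d_\lambda=\prod_{(i,j)\in\lambda}(M+\alpha j-i).
\end{equation}
We use three standard identities (Ref.~\onlinecite{macdonald}, Sec.~VI.10 and Chap.~VII):
\begin{gather}
\tr Z^m=\sum_{|\lambda|=m}\frac{\alpha m\,t_\lambda}{h_\lambda}P_\lambda(Z),\qquad
\av{P_\lambda(RO\Lambda O^{-1})}_O=\frac{P_\lambda(R)P_\lambda(\Lambda)}{P_\lambda(1)},\notag\\
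\av{P_\lambda(U)\overline{P_\mu(U)}}=\delta_{\lambda\mu}\frac{h_\lambda}{d_\lambda}P_\lambda(1).
\end{gather}
The second is polynomial in the diagonal $M\times M$ matrix $\Lambda$, so it extends from positive to complex entries. The third is an average over the circular ensemble. Inserting them into \eqref{mixed} gives
\begin{equation}\label{jack}
\frac1{\Lloc}=\frac{\alpha^2}{2M}\sum_{|\lambda|\ge1}\frac{|\lambda|\,t_\lambda^2}{h_\lambda d_\lambda}\,
P_\lambda(\cos^2\theta_1,\dots,\cos^2\theta_M).
\end{equation}
The first term is $1/[(\beta M+2-\beta)\ell]$ with $1/\ell=M^{-1}\sum_j\cos^2\theta_j$, which is the DMPK result. All terms of \eqref{result} are nonnegative, so
\begin{equation}
\Lloc\le(\beta M+2-\beta)\ell
\end{equation}
at every scattering strength.

For equal angles, $\theta_j=\theta$, we have $r=U\cos\theta$. Then \eqref{result} becomes
\begin{equation}\label{sff}
\frac1{\Lloc}=\frac1{2M}\sum_{m=1}^\infty\frac{K_\beta(m)}m\cos^{2m}\theta ,
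\end{equation}
where $K_\beta(m)=\av{|\tr U^m|^2}$ is the spectral form factor. With $m_*=\min(m,M)$, it is given by~\cite{haake}
\begin{align}
K_1(m)&=2m_*-m\sum_{j=1}^{m_*}\frac1{m-j+(M+1)/2},\qquad K_2(m)=m_*,\notag\\
K_4(m)&=\frac m2+\frac m4\sum_{j=1}^m\frac1{M-j+1/2}\quad(m\le2M),\qquad K_4(m)=M\quad(m\ge2M).\label{K}
\end{align}
In the unitary class we obtain
\begin{equation}\label{cue}
\frac1{\Lloc}=\frac12\sum_{m=1}^\infty\frac{\cos^{2m}\theta}{\max(m,M)}
=|\ln\sin\theta|-\frac12\sum_{m=1}^{M-1}\left(\frac1m-\frac1M\right)\cos^{2m}\theta .
\end{equation}
In the symplectic class, too, the single-channel law is corrected by a polynomial. For two Kramers pairs, for example, $1/\Lloc=|\ln\sin\theta|-\frac13\cos^2\theta+\frac1{24}\cos^4\theta$. In all three classes $K_\beta(m)\to M$ for large $m$, so $\Lloc$ increases strictly from $0$ to $\infty$ as $\theta$ goes from $0$ to $\pi/2$.

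Two limits with many channels are of interest. First let $M\to\infty$ with $M\sin^2\theta\to g>0$. This describes chaotic grains coupled by tunnel junctions of conductance $g$, a regime usually treated with the granular sigma model~\cite{efetov}. By \eqref{K}, $K_\beta(m)/m$ is uniformly bounded, apart from an integrable logarithmic peak at $m=M$ for $\beta=4$. The Riemann sum \eqref{sff} therefore converges:
\begin{equation}\label{laplace}
\frac1{\Lloc}\to\frac12\int_0^\infty e^{-g\tau}\hat K_\beta(\tau)\frac{d\tau}\tau,
\qquad \hat K_\beta(\tau)=\lim_{M\to\infty}\frac{K_\beta(\lceil M\tau\rceil)}M .
\end{equation}
Equation \eqref{K} gives $\hat K_\beta(\tau)=2\tau/\beta+2(\beta-2)\tau^2/\beta^2+O(\tau^3)$ at small $\tau$, and $\hat K_\beta(\tau)=1+O(\tau^{-2})$ at large $\tau$. Hence $\Lloc=\beta g+2-\beta+O(1/g)$ for large $g$, while $1/\Lloc=\frac12\ln(1/g)+O(1)$ for small $g$. The well-known doubling of $\Lloc$ from $\beta=1$ to $\beta=2$ thus reflects the slope of the form factor at short times. It disappears at weak coupling, where the plateau dominates.

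Second, keep $\theta$ fixed and consider the whole spectrum. For equal angles, \eqref{spectrum} is a single integral over the level density $\varrho_k$ of the ensemble \eqref{jacobi}, normalized to $M-k$:
\begin{equation}\label{onepoint}
\Gamma_k=k|\ln\sin\theta|-\frac12\int_0^{2\pi}\varrho_k(\phi)\ln|1-e^{i\phi}\cos^2\theta|\,d\phi .
\end{equation}
For $M\to\infty$ and $k/M\to\sigma\in(0,1)$, the density $\varrho_k/M$ converges weakly to $\sqrt{\sin^2(\phi/2)-\sigma^2}\,/[2\pi\sin(\phi/2)]$ on the arc $\sin(\phi/2)>\sigma$~\cite{bnr}. Since $\Gamma_k$ is convex in $k$, its increments converge to the $\sigma$-derivative of the limit of $\Gamma_k/M$. Under the substitution $\cot(\phi/2)=\sqrt{\sigma^{-2}-1}\,\cos\vartheta$, the $\sigma$-derivative of the limiting density becomes $-d\vartheta/\pi$ on $(0,\pi)$. With $q=(1+\cos^2\theta)/\sin^2\theta$ we get, for all three classes,
\begin{equation}\label{curve}
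\gamma_{M+1-k}\to\frac1{4\pi}\int_0^\pi\ln\frac{q^2+\cot^2(\phi/2)}{1+\cot^2(\phi/2)}\,d\vartheta
=\frac12\ln\frac{q\sigma+\sqrt{1+(q^2-1)\sigma^2}}{1+\sigma}.
\end{equation}
To first order in $\cos^2\theta$ this is $\sigma\cos^2\theta$, the equally spaced spectrum of DMPK theory. At finite reflection the spacing is no longer uniform.

\section{Discussion}

We have shown that a universal and exactly computable localization length exists in unitary maps with any number of channels, in each of the three Wigner--Dyson classes. The length is given by \eqref{result}, or explicitly by \eqref{jack} and \eqref{sff}, and the other Lyapunov exponents follow from \eqref{spectrum}. The single-channel law and the DMPK localization length are two limits of one formula. For equal angles the connection to level statistics can be inverted, since the Taylor coefficients of $1/\Lloc$ in $\cos^2\theta$ return the form factor at every integer time.

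These maps may be useful as a linear starting point for studies with nonlinearity or interactions. The channel number and the symmetry class can be changed while $\theta$ is adjusted to hold $\Lloc$ exactly fixed. The number of states per localization volume can then be varied independently of their spatial extent.

The derivation requires uniform channel mixing, and it does not cover strips whose only disorder is a diagonal phase field. It concerns the decay of individual eigenstates, and we have not calculated the decay of disorder-averaged wave packets. It would be interesting to know whether the continuation \eqref{shift} has an analogue in the chiral and superconducting classes at their special quasienergies.

\begin{thebibliography}{99}
\bibitem{anderson} P. W. Anderson, Phys. Rev. \textbf{109}, 1492 (1958).
\bibitem{vf} I. Vakulchyk and S. Flach, ``Universal Anderson localization in one-dimensional unitary maps,'' arXiv:2204.02717.
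\bibitem{ataf} P. W. Anderson, D. J. Thouless, E. Abrahams, and D. S. Fisher, Phys. Rev. B \textbf{22}, 3519 (1980).
\bibitem{bhj} O. Bourget, J. S. Howland, and A. Joye, Commun. Math. Phys. \textbf{234}, 191 (2003).
\bibitem{joye} A. Joye, Ann. Henri Poincar\'e \textbf{5}, 347 (2004).
\bibitem{dorokhov} O. N. Dorokhov, JETP Lett. \textbf{36}, 318 (1982).
\bibitem{mpk} P. A. Mello, P. Pereyra, and N. Kumar, Ann. Phys. (N.Y.) \textbf{181}, 290 (1988).
\bibitem{beenakker} C. W. J. Beenakker, Rev. Mod. Phys. \textbf{69}, 731 (1997).
\bibitem{rs} R. A. R\"omer and H. Schulz-Baldes, J. Stat. Phys. \textbf{140}, 122 (2010); arXiv:0910.5808.
\bibitem{lss} A. W. W. Ludwig, H. Schulz-Baldes, and M. Stolz, J. Stat. Phys. \textbf{152}, 275 (2013); arXiv:1212.0322.
\bibitem{ms} L. Marin and H. Schulz-Baldes, J. Spectr. Theory \textbf{3}, 47 (2013).
\bibitem{bm} H. Boumaza and L. Marin, J. Math. Phys. \textbf{56}, 022701 (2015); arXiv:1303.3116.
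\bibitem{bk} H. Boumaza and A. Khouildi, ``Dynamical localization for a random scattering zipper,'' arXiv:2407.19158.
\bibitem{fld} Y. V. Fyodorov and P. Le Doussal, arXiv:2610.27154.
\bibitem{fyodorov} Y. V. Fyodorov, arXiv:2611.21067.
\bibitem{grabsch} A. Grabsch, ``Exact Lyapunov spectrum and localization length of the multichannel disordered Schr\"odinger equation,'' arXiv:2611.34455.
\bibitem{forrester} P. J. Forrester, \emph{Log-Gases and Random Matrices} (Princeton University Press, 2010).
\bibitem{mp} P. A. Mello and J.-L. Pichard, J. Phys. I (France) \textbf{1}, 493 (1991).
\bibitem{newman} C. M. Newman, Commun. Math. Phys. \textbf{103}, 121 (1986).
\bibitem{hua} L. K. Hua, \emph{Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains} (American Mathematical Society, 1963).
\bibitem{brouwer} P. W. Brouwer, Phys. Rev. B \textbf{51}, 16878 (1995).
\bibitem{bnr} P. Bourgade, A. Nikeghbali, and A. Rouault, ``Circular Jacobi ensembles and deformed Verblunsky coefficients,'' Int. Math. Res. Not. \textbf{2009}, 4357.
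\bibitem{gs} I. Goldsheid and S. Sodin, Commun. Math. Phys. \textbf{392}, 125 (2022).
\bibitem{sw} B. Simon and T. Wolff, Commun. Pure Appl. Math. \textbf{39}, 75 (1986).
\bibitem{combescure} M. Combescure, J. Stat. Phys. \textbf{59}, 679 (1990).
\bibitem{oseledets} V. I. Oseledets, Trans. Moscow Math. Soc. \textbf{19}, 197 (1968).
\bibitem{berezanskii} Yu. M. Berezanskii, \emph{Expansions in Eigenfunctions of Selfadjoint Operators} (American Mathematical Society, 1968).
\bibitem{macdonald} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed. (Oxford University Press, 1995).
\bibitem{haake} F. Haake, M. Ku\'s, H.-J. Sommers, H. Schomerus, and K. \.Zyczkowski, J. Phys. A \textbf{29}, 3641 (1996); arXiv:chao-dyn/9603006, Eqs.~(45), (48), and (49).
\bibitem{efetov} K. B. Efetov, \emph{Supersymmetry in Disorder and Chaos} (Cambridge University Press, 1997).
\end{thebibliography}

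\end{document}
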